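\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\hat A}
\newcommand{\hV}{\hat V}
\newcommand{\hx}{\hat\xi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Tail $\sigma$-fields and logarithmic Gaussian approximation\\ for general P\'olya urns.}
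\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\Large\textbf{Abstract}\end{center}
The classical P\'olya urn is described by de Finetti's theorem. Its tail $\sigma$-field is generated by the limiting proportions, and given these the urn is a random walk, hence a Brownian motion up to an error $O(\log n)$. We extend this description to generalized P\'olya urns, with no assumption of balance, irreducibility or diagonalizability. We assume exponential moments, and that every colour is fed by a supercritical class of colours. First, we show that the tail $\sigma$-field is generated by one absolutely continuous random vector $W$ of explicit dimension, which also gives the limiting total variation distance between urns with different initial compositions. Second, conditionally on $W$, the urn is almost surely within $O(\log n)$ of an explicit Gaussian process, and this order cannot be improved. Third, when the initial composition is $N\mu$ with $\mu>0$ and $N\to\infty$, the error is $O(\log(N+n))$ for all $n\geq0$ simultaneously, with probability tending to one.

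\medskip\noindent
The proofs cut the urn into a sequence of urns with large initial compositions, each run for a short time. We couple these to a Markov chain with Gaussian steps, and condition that chain on its behaviour at infinity by comparing its bridges with those of a linear model.

\section{Introduction}
A generalized P\'olya urn with $d$ colours is a Markov chain $(U(n))_{n\geq0}$ on $\mathbb Z_{\geq0}^d$. Its replacement structure consists of weights $a_1,\dots,a_d>0$ and random vectors $\xi_1,\dots,\xi_d\in\mathbb Z^d$. At each step, colour $i$ is drawn with probability proportional to $a_iU_i(n)$ and an independent copy of $\xi_i$ is added to the urn. An empty urn stays empty. We write $A=(a_j\E[\xi_{ji}])_{i,j=1}^d$, and $\lambda_1$ for the eigenvalue of $A$ with largest real part. The urn is balanced if $a\cdot\xi_i$ is the same constant for all $i$, and irreducible if $A$ is irreducible.

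Two questions run through the subject. What does the urn remember of its initial composition and early draws? And what randomness is left once this is known? The available answers depend on the replacement structure.

\medskip\noindent
\textbf{Identity urn:} When $a=\mathbf 1$ and $\xi_i=e_i$, the draws are exchangeable and both questions are settled. The tail $\sigma$-field is generated by the Dirichlet limit of the proportions, and given this limit the draws are i.i.d.\ (Blackwell \& Kendall \cite{BK}). The theorem of Koml\'os, Major \& Tusn\'ady \cite{KMT} then approximates the urn by a conditionally Gaussian process.

\medskip\noindent
\textbf{Irreducible urn:} The proportions have a deterministic limit. The fluctuations are Gaussian if all other eigenvalues have real part at most $\lambda_1/2$, while larger eigenvalues produce martingale limits (Athreya \& Karlin \cite{AK}, Janson \cite{J04}). In the former case, Freedman \cite{Fr} showed that the symmetric two-colour urn has a trivial tail $\sigma$-field. When the other real parts are strictly below $\lambda_1/2$, strong Gaussian approximations with error $o(n^{1/2-\tau})$, for some $\tau>0$, are due to Bai, Hu \& Zhang \cite{BHZ}, Zhang \& Hu \cite{ZH} and Zhang \cite{Z16}.

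\medskip\noindent
\textbf{Reducible urn:} Different colours may now grow like different powers of $n$, and the limits are often random. Janson \cite{J06} treats two-colour triangular urns. In \cite{J24} he proves strong laws for triangular urns with any number of colours, and leaves their fluctuations open. M\"uller \cite{Mu} proves a central limit theorem with random centring for balanced diagonalizable urns, in which the non-dominant colours have degenerate limits. Zhang \cite{Z14} gives a Gaussian approximation for two-colour diagonal urns. One obstacle to a general strong approximation is pointed out in \cite[Section 3]{Z16}: the martingale embeddings used there need the limiting covariance to be determined at a finite time.

\medskip\noindent
One may also replace a fixed initial composition (FIC) by a growing initial composition (GIC) of size $N\to\infty$. For the identity urn, Borovkov \cite{Bo} obtained a strong approximation that is uniform in $N$. It has a Dirichlet part, an independent Gaussian part and an error $O(\log^2n)$. Dean \cite{De} proved functional limit theorems for balanced GIC urns in the three regimes $n=o(N)$, $n\sim N$ and $N=o(n)$. He notes that Borovkov's stronger form of convergence uses special properties of the identity urn, and he discusses heuristically when an urn forgets its initial composition. These two points are the starting point of this paper.

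\subsection{Our Contribution}
We answer both questions for replacement structures that may be unbalanced and reducible.

\medskip\noindent
\textbf{What the urn remembers (Theorem \ref{T:tail}):} The tail $\sigma$-field is generated by a random vector $W$ with a density on an explicit affine space. The total variation distance between two urns with compatible initial compositions converges to the distance between the two laws of $W$.

\medskip\noindent
\textbf{What is left (Theorem \ref{T:FIC}):} The vector $W$ selects a solution $y$ of the mean differential equation. Conditionally on $W$, there is an explicit Gaussian process $G$ such that $U(n)=y(n)+G(n)+O(\log n)$ almost surely. The error is absolute, so the result describes the slowest colours together with the dominant ones.

\medskip\noindent
\textbf{Growing initial compositions (Theorem \ref{T:GIC}):} For GIC urns, the approximation holds from the first draw onwards with probability tending to one. A single coupling covers all three regimes of \cite{De}.

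\subsection{Our Methods}
We construct $W$ through the continuous-time embedding of \cite{AK}. We then cut time at the points $j^L$, for a large constant $L$. Between two such points, the urn is a GIC urn in the initial ball dominant regime of \cite{De}, and its draws are close to independent. We couple them to a Gaussian process, uniformly in how rare some colours are. This uses Poisson time changes in the manner of Kurtz \cite{Ku}. A second coupling removes the random clock, an idea known from renewal theory \cite{CHS,MR}.

Two difficulties remain. First, the dynamics amplify coupling errors polynomially. We therefore absorb the error of each interval into the Gaussian noise of the next, which changes the law only in an absolutely continuous way. Second, the covariance of $G$ depends on $W$, and so on the whole future. Here we use the fact, familiar from Gibbs measures \cite{Ge}, that conditioning a Markov chain on a tail variable does not change its bridges. We show that these bridges are comparable to Gaussian bridges, uniformly in their length. A zero-one law turns absolute continuity back into an exact coupling. Finally, tail events are insensitive to perturbations of size $\log n$, and this identifies the tail $\sigma$-field.

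\medskip\noindent
\textbf{Outline of the paper:} Section \ref{S:prelim} contains the assumptions and definitions. The results are stated in Section \ref{S:main} and interpreted in Section \ref{S:heur}. Sections \ref{S:tools}--\ref{S:proofs} contain the proofs.

\section{Preliminaries}\label{S:prelim}
The letters $C$ and $c$ denote positive constants whose values may vary, and $'$ denotes transposition. Symmetric matrices are ordered as quadratic forms. For a positive definite $K$ we write $|v|_K=(v'K^{-1}v)^{1/2}$.

\subsection{Assumptions}
\begin{itemize}
\item[] (A1) $\E[\e^{\eps|\xi_i|}]<\infty$ for some $\eps>0$ and all $i$.
\item[] (A2) $\xi_{ii}\geq-1$, and $\xi_{ij}\geq0$ for $j\neq i$.
\end{itemize}
By (A2), $\e^{At}$ has non-negative entries for $t\geq0$. Write $k\preceq i$ if $(\e^A)_{ik}>0$, that is, if $k=i$ or a ball of colour $k$ can have descendants of colour $i$. This splits the colours into communicating classes, and the diagonal block of $A$ on each class has a real Perron--Frobenius eigenvalue. Let $\gamma_i$ be the largest of these eigenvalues over the classes of all $k\preceq i$. Then $\lambda_1=\max_i\gamma_i$. Our last assumption is:
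\begin{itemize}
\item[] (A3) $\gamma_i>0$ for every colour $i$.
\end{itemize}
Put $\alpha_i=\gamma_i/\lambda_1$ and $\alpha=\min_i\alpha_i$. We work on the event
\[
\cE=\{U_i(n)\to\infty\text{ for every }i\},
\]
which we assume has positive probability. If no balls are ever removed and every colour can appear, then $\Pb(\cE)=1$.

Let $\mathbb L$ be the lattice generated by all differences $\xi-\tilde\xi$, where $\xi$ and $\tilde\xi$ are possible values of any of the $\xi_i$. Let $V$ be its linear span. We assume $V\neq\{0\}$, since otherwise the urn is deterministic. Covariance matrices of vectors in $V$ are regarded as operators on $V$.

\subsection{Small directions and orbits of the matrix $A$}
We add a coordinate, indexed by $0$, which counts the draws. Put $\hx_i=(\xi_i,1)$ and $\hA(x,x_0)=(Ax,a\cdot x)$. Set $\gamma_0=\lambda_1$ and $i\preceq0$ for all $i$. Let $\hV$ be the span of the possible values of the $\hx_i$. It contains the range of $\hA$, and $V=\{v:(v,0)\in\hV\}$. While the urn is not empty, $U(n)$ lies in
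\[
\mathbb A_n=\{z:(z,n)\in\hat{\mathbb A}\},\qquad\text{where }\hat{\mathbb A}=(U(0),0)+\hV .
\]

Let $P_i$ be the spectral projection of $\hA$ for the eigenvalues with real part greater than $\gamma_i/2$. The space $\cS\subseteq\hV$ of \emph{small directions} is the smallest $\hA$-invariant subspace containing the possible values of $(I-P_i)\hx_i$ for all $i$. Let $\pi$ be the orthogonal projection onto $\cS^\perp$.

Call a function $f:[0,\infty)\to\R^{d+1}$ \emph{moderate} if $f_l(t)=O(\e^{(\gamma_l/2+\eps)t})$ for all $0\leq l\leq d$ and all $\eps>0$. The coordinates $l\succeq i$ span an $\hA$-invariant subspace that contains $\hx_i$, and they satisfy $\gamma_l\geq\gamma_i$. Hence $\e^{\hA t}v$ is moderate for every $v\in\cS$.

For $w\in\hat{\mathbb A}$, write $\e^{\hA t}w=(x(t),x_0(t))$. We call $w$ \emph{admissible} if all entries of $x(t_\circ)$ are positive for some $t_\circ$, and hence at all later times. Unless stated otherwise, $t_\circ$ is the least non-negative integer with this property. Let $n_\circ=x_0(t_\circ)$, and let $t(\cdot)$ be the inverse of $x_0$ on $[t_\circ,\infty)$. The \emph{orbit} of $w$ is
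\[
y(n)=x(t(n)),\qquad n\in[n_\circ,\infty).
\]

\begin{lemma}\label{L:orbit}
Let $\bar x(t)=\e^{At}\mathbf 1$, and let $w$ be admissible.
\begin{enumerate}
\item[(i)] $x_i(t)\asymp\bar x_i(t)$ for $t\geq t_\circ$, and $c\e^{\gamma_it}\leq\bar x_i(t)\leq C(1+t)^d\e^{\gamma_it}$.
\item[(ii)] There is a $\kappa_0$, depending only on $A$, such that $x_k(t)\leq\kappa_0x_i(t)$ for $k\preceq i$ and $t\geq t_\circ+1$.
\item[(iii)] $x_0(t)\sim c_wt^q\e^{\lambda_1t}$, where $c_w>0$ and $q$ does not depend on $w$. Moreover, $a\cdot y(n)\sim\lambda_1n$ and $y_i(n)=n^{\alpha_i+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $\e^{At}$ preserves coordinatewise inequalities, which gives $x_i\asymp\bar x_i$. The colours $k\preceq i$ form a closed linear system whose eigenvalues have real part at most $\gamma_i$, which gives the upper bound. For the lower bound, apply the Perron--Frobenius theorem to a class attaining $\gamma_i$, and use $\bar x_i(t+1)\geq(\e^A)_{ik}\bar x_k(t)$. For (ii), note that $x(t)=\e^Ax(t-1)$, and that row $k$ of $\e^A$ is at most a constant times row $i$. Finally, $\dot x_0=a\cdot x$ is an exponential polynomial bounded below by $c\e^{\lambda_1t}$, and $\lambda_1$ is the only eigenvalue with real part $\lambda_1$. This and (i) give (iii).
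\end{proof}

Call $w$ and $\e^{\hA s}w+v$ \emph{equivalent}, for $s\in\R$ and $v\in\cS$. By Lemma \ref{L:orbit}, equivalence preserves admissibility. Let $\mathcal W$ be the set of equivalence classes of admissible vectors.

To put coordinates on $\mathcal W$, fix a communicating class that receives no balls from the other classes. Let $\lambda_0>0$ be its Perron--Frobenius eigenvalue, and let $\ell_0\in\R^{d+1}$ be a corresponding positive left eigenvector, extended by zeros. Then $\ell_0'\hA=\lambda_0\ell_0'$. Since $\gamma_i=\lambda_0$ on this class, $\ell_0\perp\cS$. Each element of $\mathcal W$ thus has exactly one representative with $w\perp\cS$ and $\ell_0\cdot w=1$, namely
\begin{equation}\label{eq:omega}
\omega(w)=\pi\e^{-\hA\theta}w,\qquad\theta=\lambda_0^{-1}\log(\ell_0\cdot w).
\end{equation}
This identifies $\mathcal W$ with an open subset of an affine space of dimension
\begin{equation}\label{eq:r}
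r=\dim\hV-\dim\cS-1 .
\end{equation}

\subsection{The pinned Gaussian process}
For a composition $x$, put $p_i(x)=a_ix_i/(a\cdot x)$. One step of the urn has mean and covariance
\[
h(x)=\frac{Ax}{a\cdot x},\qquad\Sigma(x)=\sum_ip_i(x)\E[\xi_i\xi_i']-h(x)h(x)'.
\]
We have $\Sigma=\sigma\sigma'$, where $\sigma(x)$ is the matrix with the $d$ blocks $\sqrt{p_i(x)}\,(I,-h(x))\,\E[\hx_i\hx_i']^{1/2}$. Since $f'\Sigma(x)f=\min_{b\in\R}\sum_ip_i(x)\E[(f\cdot\xi_i-b)^2]$,
\begin{equation}\label{eq:Sigma}
\Sigma(x)\geq c\min_ip_i(x)\,I\ \text{ on }V,\qquad\text{and }\ p(x)\leq b\,p(\tilde x)\ \text{ implies }\ \Sigma(x)\leq b\,\Sigma(\tilde x).
\end{equation}
An orbit solves $\dot y=h(y)$. The \emph{free process} along $y$, started from $v\in V$, is the solution of
\begin{equation}\label{eq:F}
\mathrm dF(n)=Dh(y(n))F(n)\dd n+\sigma(y(n))\dd\beta(n),\qquad F(n_\circ)=v,
\end{equation}
where $\beta$ is a standard Brownian motion. Let $\Psi(n)$ be the fundamental matrix of the drift on $V$, with $\Psi(n_\circ)=I$. Then $F(n)=\Psi(n)(v+M(n))$, where $M$ is a centred Gaussian process with independent increments. Put
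\[
Q(n)=\Cov(M(n)),\qquad\Pi=\lim_{n\to\infty}Q(n)^{-1},\qquad\mathcal L=\{\ell\in V:\sup_n\ell'Q(n)\ell<\infty\}.
\]
Let $\Lambda$ be the almost sure limit of the orthogonal projection of $M(n)$ onto $\mathcal L$. The \emph{pinned process} along $y$, started from $v$, is the Gaussian process
\begin{equation}\label{eq:G}
G(n)=\Psi(n)\big(v+M(n)-Q(n)\Pi(v+\Lambda)\big).
\end{equation}
Its covariance at time $n$ is $K(n)=\Psi(n)\big(Q(n)-Q(n)\Pi Q(n)\big)\Psi(n)'$.

\begin{lemma}\label{L:pin}
The process $G$ is the limit, as $T\to\infty$, of $F$ conditioned on $F(T)=0$. It has the law of $F$ conditioned on $v+\Lambda\perp\mathcal L$, and its tail $\sigma$-field is trivial. For $f\in V$ and $\varphi=\Psi(n)'f$,
\begin{equation}\label{eq:var}
f'K(n)f=\min_{\ell\in\mathcal L}\Big\{(\varphi-\ell)'Q(n)(\varphi-\ell)+\lim_{T\to\infty}\ell'(Q(T)-Q(n))\ell\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
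The reverse martingale $Q(T)^{-1}M(T)$ converges in $L^2$. The conditional expectation of its limit given $(M(s))_{s\leq n}$ is $\Pi M(n)$. Hence $\Pi$ maps into $\mathcal L$, and the limit is $\Pi\Lambda$. This gives the first claim. The bridge $(M(n)-Q(n)Q(T)^{-1}M(T))_{n\leq T}$ is independent of $(M(s))_{s\geq T}$. So its limit $M(n)-Q(n)\Pi\Lambda$ is independent of the tail $\sigma$-field of $M$, which contains $\sigma(\Lambda)$ and the tail $\sigma$-field of $G$. This gives the next two claims. It also shows that $f'K(n)f=\min_\ell\Var(\varphi\cdot M(n)-\ell\cdot\Lambda)$, which is \eqref{eq:var}.
\end{proof}
\noindent The construction and the lemma apply equally in discrete time.

\section{Main Results}\label{S:main}
We assume (A1)--(A3) throughout. Lemma \ref{L:W} shows that, almost surely on $\cE$, the limit
\begin{equation}\label{eq:W}
W=\lim_{n\to\infty}\omega(U(n),n)
\end{equation}
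exists in $\mathcal W$, where $\omega$ is given by the formula \eqref{eq:omega}.

\subsection{Results for fixed initial compositions}
\begin{theorem}\label{T:tail}
\leavevmode
\begin{enumerate}
\item[(i)] On $\cE$, the tail $\sigma$-field $\bigcap_n\sigma(U(k):k\geq n)$ equals $\sigma(W)$, up to null sets.
\item[(ii)] On $\cE$, the law of $W$ is absolutely continuous on the $r$-dimensional set $\mathcal W$. Hence the tail $\sigma$-field is trivial on $\cE$ if $r=0$, and has no atoms on $\cE$ if $r\geq1$.
\item[(iii)] Let $u$ and $\tilde u$ be initial compositions with $u-\tilde u\in\mathbb L$. Then, as $n\to\infty$,
\[
\big\|\Pb_u(\cE,U(n)\in\cdot)-\Pb_{\tilde u}(\cE,U(n)\in\cdot)\big\|_{TV}\to\big\|\Pb_u(\cE,W\in\cdot)-\Pb_{\tilde u}(\cE,W\in\cdot)\big\|_{TV}.
\]
\end{enumerate}
\end{theorem}
\noindent If $u-\tilde u\notin\mathbb L$, the two measures on the left in (iii) are singular for every $n$.

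\begin{theorem}\label{T:FIC}
Let $y$ be the orbit of $W$. On an extension of the probability space, there is a process $G$ whose conditional law, given $\cE$ and $W$, is that of the pinned process along $y$ started from $0$, and such that
\[
\limsup_{n\to\infty}\frac{|U(n)-y(n)-G(n)|}{\log n}\leq C\qquad\text{almost surely on }\cE.
\]
The constant $C$ depends only on the replacement structure.
\end{theorem}

\begin{remark}[Every direction is resolved]
Lemma \ref{L:K} gives $K(n)\geq n^{\alpha-o(1)}I$ on $V$. So the error is negligible for every linear statistic that is not deterministic. In particular, conditionally on the whole tail $\sigma$-field, $K(n)^{-1/2}(U(n)-y(n))$ converges in distribution to a standard Gaussian vector on $V$.
\end{remark}

\begin{remark}[Optimality]
In Theorem \ref{T:FIC}, $C$ cannot be replaced by $0$. Take an irreducible urn with bounded replacements. Then $\Sigma(y(n))\geq cI$ for large $n$, by Lemma \ref{L:orbit}(ii) and \eqref{eq:Sigma}. The process $y+G$ is the sum of $\int\sigma(y)\dd\beta$, a drift that is eventually bounded by a constant, and a square integrable drift coming from $\Lambda$. Apply the Borel--Cantelli lemma to disjoint windows of length $\lfloor\eps\log n\rfloor$. On infinitely many of them, $y+G$ moves by at least $(c\sqrt\eps-C\eps)\log n$, whereas $U$ moves by at most $C\eps\log n$. Now take $\eps$ small.
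\end{remark}

\begin{example}[The two canonical cases]
For the identity urn, $\cS=\{0\}$ and $r=d-1$, and $W$ encodes the Dirichlet limit. For an irreducible urn, $r$ is the number of eigenvalues other than $\lambda_1$ with real part greater than $\lambda_1/2$, counted with multiplicity.
\end{example}

\begin{example}[The spectrum does not determine the memory]
Take $a=\mathbf 1$ and
\[
\xi_1=(7,3,0,0),\quad\xi_2=(3,7,0,0),\quad\xi_3=(0,0,5,1),\quad\xi_4=(0,0,1,5).
\]
The two classes have eigenvalues $\{10,4\}$ and $\{6,4\}$. The eigenvalue $4$ is forgotten in the first class, since $4\leq10/2$, and remembered in the second, since $4>6/2$. Thus $r=2$. If we change $\xi_1$ to $(7,3,1,0)$, the eigenvalues stay the same. However, $\gamma_i=10$ for all $i$, and now $r=1$.
\end{example}

\subsection{Results for growing initial compositions}
\begin{theorem}\label{T:GIC}
Let $U(0)=N\mu$, where all entries of $\mu$ are positive, and let $N\to\infty$. Put $\hat\mu=(\mu,0)$. Let $w$ be the representative of $W$ for which $w-N\hat\mu$ is orthogonal to $\cS$ and to $\ell_0$. Then $\Pb(\cE)\to1$ and $w=N\hat\mu+O_p(\sqrt N)$. In particular, with probability tending to one, the orbit $y$ of $w$ can be defined with $n_\circ=0$.

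On an extension of the probability space, there is a process $G$ whose conditional law, given $W$, is that of the pinned process along $y$ started from $U(0)-y(0)$, and such that
\[
\Pb\Big(|U(n)-y(n)-G(n)|\leq C\log(N+n)\ \text{ for all }n\geq0\Big)\to1 .
\]
The constant $C$ depends only on $\mu$ and the replacement structure.
\end{theorem}

\begin{remark}
For the identity urn, $y+G$ is a Brownian motion started from $N\mu$ whose drift is the Dirichlet limit. This is the structure used in \cite{Bo}. Unlike \cite{De}, we do not need balance, but we do need exponential moments, (A3) and $\mu>0$.
\end{remark}

\section{Heuristic interpretation of the main results}\label{S:heur}
In continuous time, the draws of colour $i$ near time $s$ create noise of size roughly $\e^{\gamma_is/2}$. Along an eigenvector with eigenvalue $\lambda$, this has the same effect as changing the initial composition by $\e^{(\gamma_i/2-\lambda)s}$. If $\mathrm{Re}\,\lambda\leq\gamma_i/2$, these changes are not square summable, and they erase the past in that direction. Such directions span $\cS$. Modulo $\cS$, the effective initial composition converges. One further dimension is lost because the discrete urn does not see the continuous clock. This explains \eqref{eq:r}.

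Once the limit is known, the urn stays at square-root distance from the corresponding orbit, and linearization becomes accurate. However, the noise can no longer push the urn towards an inequivalent orbit. This is why the pinned process appears in place of the free one.

\section{Preliminaries for the proofs}\label{S:tools}
\subsection{Coupling and absolute continuity}
\begin{theorem}[Zaitsev \cite{Za}]\label{T:Zaitsev}
Let $(S_k)$ be a random walk in a Euclidean space whose steps have a finite exponential moment. There is a $C$ such that, for each $m\geq2$, the walk can be coupled to a Brownian motion $B$ with the same mean and covariance so that $\Pb(\max_{k\leq m}|S_k-B(k)|>C\log m)\leq Cm^{-2}$.
\end{theorem}

\begin{theorem}[Goldstein \cite{Go}; see also {\cite[Chapter 4]{Th}}]\label{T:Goldstein}
If the laws of two random sequences in a Polish space agree on the tail $\sigma$-field, then the sequences can be coupled so that they almost surely coincide from some time onwards.
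\end{theorem}

We use the Hellinger distance, given by $d_H^2(P,\tilde P)=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm d\tilde P})^2$. It dominates the total variation distance, and it does not increase under a Markov kernel. Its square is at most the relative entropy, and $P(B)\leq2\tilde P(B)+2d_H^2(P,\tilde P)$. If $(1-\eps)K\leq\tilde K\leq(1+\eps)K$, then
\begin{equation}\label{eq:gaussH}
d_H\big(\mathcal N(0,K),\mathcal N(v,\tilde K)\big)\leq C(\eps+|v|_K).
\end{equation}
We also use Kakutani's theorem on product measures, and the Feldman--H\'ajek theorem that two Gaussian measures are either equivalent or singular \cite[Chapter 2]{Bog}. The next lemma is a form of the Kabanov--Liptser--Shiryaev criterion \cite[Section VII.6]{Sh}.

\begin{lemma}\label{L:KLS}
Let $Y=(Y_j)$ be adapted to a filtration $(\cF_j)$, with $Y_0$ constant. Let $\mu_j$ be the conditional law of $Y_{j+1}$ given $\cF_j$. Let $\nu$ be the law of a Markov chain started from $Y_0$, with kernels $\nu_j$, and assume $\mu_j\ll\nu_j(Y_j,\cdot)$. Put $D=\sum_jd_H^2(\mu_j,\nu_j(Y_j,\cdot))$. Then $\Pb(D<\infty,Y\in\cdot)\ll\nu$. If $D\to0$ in probability along a sequence of such models, then $\|\Pb(Y\in\cdot)-\nu\|_{TV}\to0$.
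\end{lemma}
\begin{proof}
Let $R_j=(\mathrm d\mu_j/\mathrm d\nu_j)(Y_{j+1})^{-1/2}$, and let $D_j$ be the $j$th term of $D$. Then
\[
\E[1-R_j\mid\cF_j]=D_j/2,\qquad\E[(1-R_j)^2\mid\cF_j]\leq D_j .
\]
So on $\{D<\infty\}$, both $\sum(1-R_j)$ and $\sum(1-R_j)^2$ converge, and $R=\prod_jR_j^2$ is positive and finite. Fatou's lemma gives $\E[R;D<\infty,Y\in B]\leq\nu(B)$ for cylinder sets $B$, and hence for all $B$. This proves the first claim. For the second, stop before the partial sums of $D$ exceed $\eps$ and apply Doob's inequality. This shows that $R\to1$ in probability, and the same inequality applies.
\end{proof}

\begin{lemma}\label{L:cond}
Let $P_1$ and $P_2$ be centred Gaussian laws on a sequence space. Let $\Lambda$ be a finite-dimensional measurable linear map that is non-degenerate under both, and let $P_i^\lambda$ be $P_i$ conditioned on $\Lambda=\lambda$. If $P_1$ and $P_2$ are equivalent, then so are $P_1^0$ and $P_2^0$. If $d_H(P_1,P_2)\to0$ along a sequence of such models, with $\dim\Lambda$ bounded, then $d_H(P_1^\lambda,P_2^\lambda)\to0$ whenever $|\lambda|_{\Cov_{P_1}(\Lambda)}$ stays bounded.
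\end{lemma}
\begin{proof}
The law $P_i^\lambda$ is a translate of $P_i^0$ by a linear function of $\lambda$. The affinity $1-d_H^2(P_1^\lambda,P_2^\lambda)/2$ therefore equals $\varrho\,\e^{-\mathsf q(\lambda)}$, where $\varrho\in[0,1]$ and $\mathsf q$ is a quadratic form with values in $[0,\infty]$. This is explicit in finite dimensions, and passes to the monotone limit. By the Cauchy--Schwarz inequality, the squared affinity of $P_1$ and $P_2$ is at most $\varrho^2\,\E_{P_1}[\e^{-2\mathsf q(\Lambda)}]$. In the first case this gives $\varrho>0$, and the Feldman--H\'ajek theorem applies. In the second it gives $\varrho\to1$ and $\E_{P_1}[\mathsf q(\Lambda)]\to0$.
\end{proof}

\subsection{The covariance of the pinned process}
Fix an admissible $w$. For $\varphi\in\hV$, put
\[
\hat Q_{t_1,t_2}[\varphi]=\sum_i\int_{t_1}^{t_2}a_ix_i(s)\,\E\big[(\varphi\cdot\e^{-\hA s}\hx_i)^2\big]\dd s ,
\]
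and let $\bar Q$ be the same form with $\bar x$ in place of $x$. Then
\begin{equation}\label{eq:Q}
\hat Q_{t,t+1}\asymp\hat Q_{t+1,t+2}\ \text{ uniformly in }t\geq t_\circ,\qquad\hat Q_{t_\circ,\infty}[\varphi]<\infty\iff\varphi\perp\cS .
\end{equation}
For the first claim, the expectations, as functions of $s$, lie in a fixed finite-dimensional translation-invariant space of analytic functions. On this space, the $L^1$ norms over adjacent unit intervals are equivalent. Also, $x_i$ changes by a bounded factor over such intervals. For the second claim, use Lemma \ref{L:orbit}(i) and the fact that an exponential polynomial is square integrable only if all its terms decay exponentially.

Define $\Theta_n:\hV\to V$ by $\Theta_n(v,v_0)=v-v_0h(y(n))$. Since $|h_i(y(n))|\leq C_\eps\e^{(\gamma_i-\lambda_1+\eps)t(n)}$ and $\gamma_i\leq\lambda_1$,
\begin{equation}\label{eq:Theta}
f\text{ moderate}\quad\Longrightarrow\quad\big(\Theta_nf(t(n))\big)_i=O\big(\e^{(\gamma_i/2+\eps)t(n)}\big)\ \text{ for all }\eps>0.
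\end{equation}

\begin{lemma}\label{L:K}
Write $t=t(n)$.
\begin{enumerate}
\item[(i)] $K_{ii}(n)\leq C_\eps\e^{(\gamma_i+\eps)t}$ for every $\eps>0$.
\item[(ii)] For $Y\in\hV$, with both suprema taken over non-zero vectors of $\hV$,
\begin{equation}\label{eq:maha}
|\Theta_n\e^{\hA t}Y|_{K(n)}\leq\sup_\varphi\frac{\varphi\cdot Y}{\hat Q_{t_\circ,t}[\varphi]^{1/2}}+\sup_{\ell\perp\cS}\frac{\ell\cdot Y}{\hat Q_{t,\infty}[\ell]^{1/2}} .
\end{equation}
\item[(iii)] $K(n)\geq c\min_iy_i(n)\,I$ for $t\geq t_\circ+1$.
\end{enumerate}
The constants are uniform when $(w,t_\circ)$ ranges over a compact set on which $x(t_\circ)>0$.
\end{lemma}
\begin{proof}
We have $Dh(x)v=(Av-(a\cdot v)h(x))/(a\cdot x)$ and $\mathrm dn=(a\cdot x)\dd t$. Differentiating shows that $n\mapsto\Theta_n\e^{\hA t(n)}$ solves the linear equation defining $\Psi$. Hence $\Theta_n\e^{\hA t(n)}=\Psi(n)\Theta$, for a fixed map $\Theta$ from $\hV$ onto $V$ with kernel $\R\hA w$. Also, $\sum_ia_ix_i\Theta_n\E[\hx_i\hx_i']\Theta_n'=(a\cdot x)\Sigma(x)$. We may therefore take
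\[
M(n)=\Theta\hat M(t(n)),\qquad\hat M(t)=\sum_i\int_{t_\circ}^t\e^{-\hA s}\sqrt{a_ix_i(s)}\dd B_i(s),
\]
where the $B_i$ are independent Brownian motions with covariances $\E[\hx_i\hx_i']$. By \eqref{eq:Q}, $\Theta'\mathcal L$ is the set of vectors of $\hV$ orthogonal to $\cS$ and to $\hA w$.

(i) Define $\mathcal K_i(s)=\e^{\hA s}(I-P_i)$ for $s\geq0$, and $\mathcal K_i(s)=-\e^{\hA s}P_i$ for $s<0$. For all small $\eps>0$,
\begin{equation}\label{eq:kernel}
\|\mathcal K_i(s)\|\leq C_\eps\e^{(\gamma_i/2+\eps)s}\qquad\text{for all }s\in\R .
\end{equation}
With $\chi=\sum_i\int_{t_\circ}^\infty\e^{-\hA s}P_i\sqrt{a_ix_i(s)}\dd B_i(s)$, we have
\[
\e^{\hA t}(\hat M(t)-\chi)=\sum_i\int_{t_\circ}^\infty\mathcal K_i(t-s)\sqrt{a_ix_i(s)}\dd B_i(s).
\]
The $i$th term is supported on the coordinates $l\succeq i$. So by \eqref{eq:kernel}, the coordinatewise $L^2$ norms of this vector are moderate. Now write $\chi=\chi_1+\chi_2+\chi_3$, where
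\[
\chi_1=\frac{\ell_0\cdot\chi}{\ell_0\cdot\hA w}\hA w,\qquad\chi_2=(I-\pi)(\chi-\chi_1),\qquad\chi_3=\pi(\chi-\chi_1).
\]
We have $\Theta\chi_1=0$. The vector $\chi_2$ lies in $\cS$, so $\e^{\hA t}\chi_2$ is moderate in $L^2$. The vector $\chi_3$ depends only on $\chi$ modulo $\cS+\R\hA w$. Since $\ell\cdot\hat M(t)\to\ell\cdot\chi$ for $\ell\perp\cS$, it is a linear function of $\Lambda$. Therefore
\[
K_{ii}(n)=\Var(F_i(n)\mid\Lambda)\leq\Var\Big(\big(\Theta_n\e^{\hA t}(\hat M(t)-\chi+\chi_2)\big)_i\Big),
\]
and (i) follows as in \eqref{eq:Theta}.

(ii) Let $f\in V$ and $\varphi=\Theta'\Psi(n)'f$. By \eqref{eq:var}, $f'K(n)f=\hat Q_{t_\circ,t}[\varphi-\ell]+\hat Q_{t,\infty}[\ell]$ for some $\ell\perp\cS$. The claim follows from $f\cdot\Theta_n\e^{\hA t}Y=(\varphi-\ell)\cdot Y+\ell\cdot Y$.

(iii) Apply (ii) to $Y=\e^{-\hA t}(v,0)$, where $v\in V$. The matrix $\sum_i\E[\hx_i\hx_i']$ is positive definite on $\hV$. Hence both $\hat Q_{t-1,t}[\varphi]$ and $\hat Q_{t,t+1}[\varphi]$ are at least $c\min_ix_i(t)\,(\varphi\cdot Y)^2/|v|^2$.
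\end{proof}

\subsection{The orbit followed by the urn}
\begin{lemma}\label{L:W}
Almost surely on $\cE$, the limit \eqref{eq:W} exists in $\mathcal W$. Let $y$ be the orbit of any measurably chosen representative of $W$. Then, on $\cE$:
\begin{enumerate}
\item[(i)] $\omega(z_n,n)\to W$ whenever $z_n\in\mathbb A_n$ and $z_n-U(n)=O(\log n)$, also along subsequences;
\item[(ii)] $|U_i(n)-y_i(n)|\leq n^{\alpha_i/2+o(1)}$ almost surely;
\item[(iii)] $\lim_{b\to\infty}\limsup_{n\to\infty}\Pb\big(\cE,\ |U(n)-y(n)|_{K(n)}>b\big)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X(t)$ be the continuous-time branching process in which each ball of colour $i$ is drawn at rate $a_i$, and let $\hat X(t)$ include the number of draws. If $\tau_n$ is the time of the $n$th draw, then $\hat X(\tau_n)=(U(n),n)$ \cite{AK}. We have
\[
\hat X(t)=\hat X(0)+\int_0^t\hA\hat X(s)\dd s+\sum_i\cM_i(t),
\]
where $\cM_i$ is the compensated sum of the jumps caused by colour $i$. Since $\E X_i(t)\leq C\bar x_i(t)$, Doob's inequality and the Borel--Cantelli lemma give $\cM_i(t)=O(\e^{(\gamma_i/2+\eps)t})$ almost surely, for all $\eps>0$. Put $w^*=\hat X(0)+\sum_i\int_0^\infty\e^{-\hA s}P_i\dd\cM_i(s)$. Variation of constants gives
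\begin{equation}\label{eq:shadow}
\hat X(t)-\e^{\hA t}w^*=\sum_i\int_0^\infty\mathcal K_i(t-s)\dd\cM_i(s).
\end{equation}
By \eqref{eq:kernel} and integration by parts, this function is almost surely moderate.

\medskip\noindent
\textbf{Admissibility of $w^*$:} Fix $i$, and choose $k\preceq i$ in a class with eigenvalue $\gamma_i$. The descendants within this class of one ball of colour $k$ form an irreducible supercritical branching process. With positive probability, its number of balls of colour $k$ is of order $\e^{\gamma_it}$ \cite[Section V.7]{AN}. On $\cE$, the process $X_k$ reaches every level, and different balls have independent descendants. Hence $\liminf\e^{-\gamma_it}X_k(t)>0$ almost surely on $\cE$.

Write $x^*(t)=\e^{\hA t}w^*$. As \eqref{eq:shadow} is moderate, $x_k^*(t)\geq c\e^{\gamma_it}$ for large $t$, and $x^*_l(t)\geq-C\e^{(\gamma_i/2+\eps)t}$ for all $l\preceq i$. So $x_i^*(t+1)=\sum_{l\preceq i}(\e^A)_{il}x^*_l(t)$ is eventually positive. Thus $w^*$ is admissible, and $\tau_n\sim\lambda_1^{-1}\log n$.

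\medskip\noindent
\textbf{Proof of \eqref{eq:W} and (i):} We have $\pi\e^{-\hA s}(I-P_i)\hx_i=0$. Hence $\pi\e^{-\hA t}\hat X(t)\to\pi w^*$, and $\pi\e^{-\hA t}$ decays exponentially on $\hV$. So $\pi\e^{-\hA\tau_n}(z_n,n)\to\pi w^*$. The map $\omega$ is continuous, and its value is unchanged by applying $\pi$ or $\e^{-\hA t}$ to its argument. The claims follow, with $W=\omega(w^*)$.

\medskip\noindent
\textbf{Proof of (ii):} Shifting the origin of $t$ changes neither $y$ nor $K$. So we may assume that the representative $w$ lies in $w^*+\cS$. Put $Y(t)=\e^{-\hA t}\hat X(t)-w$. Then $\e^{\hA t}Y(t)$ is moderate. Its coordinate $0$ at time $\tau_n$ is $x_0(t(n))-x_0(\tau_n)$, so Lemma \ref{L:orbit}(iii) gives $|\tau_n-t(n)|\leq n^{-1/2+o(1)}$. By Taylor's formula,
\[
(U(n)-y(n),0)=\e^{\hA t(n)}Y(\tau_n)+(\tau_n-t(n))\hA\e^{\hA t(n)}w+O(n^{o(1)}).
\]
The map $\Theta_n$ annihilates the middle term on the right. Therefore
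\begin{equation}\label{eq:lin}
U(n)-y(n)=\Theta_n\e^{\hA t(n)}Y(\tau_n)+O(n^{o(1)}),
\end{equation}
with an error in $V$. The same formula holds with $\e^{\hA\tau_n}$ in place of $\e^{\hA t(n)}$, and (ii) follows from \eqref{eq:Theta}.

\medskip\noindent
\textbf{Proof of (iii):} By Lemma \ref{L:K}(iii), the error in \eqref{eq:lin} is negligible. We bound the main term by \eqref{eq:maha}. Let $\bar t_n=\lambda_1^{-1}(\log n-q\log\log n)$. By Lemma \ref{L:orbit}(iii), for large $b$ both $\tau_n$ and $t(n)$ are eventually within $b$ of $\bar t_n$, outside an event of small probability. By \eqref{eq:Q} and $x\asymp\bar x$, the right side of \eqref{eq:maha} is then at most a constant, depending on $w$ and $b$, times
\[
\sup_{t\leq\bar t_n+b}\ \sup_\varphi\frac{\varphi\cdot Y(t)}{\bar Q_{0,\bar t_n+b}[\varphi]^{1/2}}+\sup_{t\geq\bar t_n-b}\ \sup_{\ell\perp\cS}\frac{\ell\cdot Y(t)}{\bar Q_{\bar t_n-b,\infty}[\ell]^{1/2}} .
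\]
The process $Y(t)-Y(0)$ is a martingale whose increment over $[t_1,t_2]$ has covariance at most $C\bar Q_{t_1,t_2}$. Also, $\ell\cdot Y(t)\to0$ for $\ell\perp\cS$. Apply Doob's inequality in orthonormal bases for the two deterministic forms in the denominators. The display is then at most $C|Y(0)|$ plus a random variable whose second moment is bounded in $n$.
\end{proof}

\section{Strong approximation in the initial ball dominant regime}\label{S:cell}
Fix $\kappa\geq1$. In this section, $z$ is a real vector with $z_i\geq1$ for all $i$, and with $z_k\leq\kappa z_i$ whenever $k\preceq i$. We put $N=a\cdot z$, and take an integer $m\geq2$ such that $\delta=m/N$ is below a sufficiently small constant. All constants depend only on $\kappa$ and the replacement structure.

Let $\phi(s)=\phi_s(z)$ solve $\dot\phi=h(\phi)$ with $\phi(0)=z$. For a standard Brownian motion $\beta$ on $[0,m]$, put
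\[
I^z(s)=\int_0^s\sigma(\phi)\dd\beta,\qquad\mathsf b^z(s)=I^z(s)-\frac smI^z(m).
\]
By integration by parts, these are defined for every continuous path $\beta$. We use the weighted norm $\|v\|_*=(\sum_iv_i^2/p_i(z))^{1/2}$.

\begin{proposition}\label{P:cell}
Suppose $U(0)=u$ and $\|u-z\|_*^2\leq m$. From the first $m$ steps of the urn and independent randomness, one can construct a pair $(\eta,\beta)$ with the following properties. Its law is absolutely continuous with respect to the product of $\mathcal N(0,m\Sigma(z))$ and Wiener measure, and is within Hellinger distance $C\delta$ of this product. Outside an event of probability $C(\delta^2+m^{-2})$,
\begin{equation}\label{eq:cell}
\max_{0\leq s\leq m}\Big|U(s)-u-(\phi(s)-z)-\frac sm\eta-\mathsf b^z(s)\Big|\leq C_1\log m .
\end{equation}
\end{proposition}

We start with some elementary bounds. The vector $\xi_k$ is supported on the colours $i\succeq k$, so $\E\|\xi_k\|_*^2\leq C/p_k(z)$. For the same reason, $|h_i(x)|+\Sigma_{ii}(x)\leq Cp_i(z)$ when $z/2\leq x\leq2z$. Hence $\log\phi_i(s)$, $\log p_i(\phi(s))$ and $\sigma(\phi(s))$ have derivatives $O(1/N)$ on $[0,2m]$. It follows, using \eqref{eq:Sigma}, that
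\begin{equation}\label{eq:el1}
(1-C\delta)\Sigma(z)\leq\Sigma(\phi(s))\leq(1+C\delta)\Sigma(z),\qquad\|v\|_*\leq C|v|_{\Sigma(z)}\ \text{ for }v\in V .
\end{equation}
If $\sum_kb_k=0$, then $\sum_kb_k\E\xi_k=\sum_kb_k(\E\xi_k-h(z))$, and the Cauchy--Schwarz inequality gives $|\sum_kb_k\E\xi_k|_{\Sigma(z)}\leq\|b\|_*$. So for $x\geq0$ with $a\cdot x\geq N/4$,
\begin{equation}\label{eq:el2}
|h(x)-h(\phi(s))|_{\Sigma(z)}+\|\sigma(x)-\sigma(\phi(s))\|\leq C\|p(x)-p(\phi(s))\|_*\leq\frac CN\|x-\phi(s)\|_* .
\end{equation}

\begin{lemma}\label{L:indep}
Suppose $\|U(0)-z\|_*^2\leq m$. The first $m$ increments of the urn are within Hellinger distance $C\delta$ of independent increments whose colours have the laws $p(\phi(0)),\dots,p(\phi(m-1))$.
\end{lemma}
\begin{proof}
A draw removes at most one ball, so $a\cdot U(l)\geq N/4$ for $l\leq m$. Put $\Delta_l=U(l)-\phi(l)$. Since $\min_kp_k(z)\geq c/N$, the conditional second moment of the next increment, in the norm $\|\cdot\|_*$, is at most
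\[
C\sum_k\frac{p_k(U(l))}{p_k(z)}\leq C\Big(1+\frac{\|\Delta_l\|_*}{\sqrt N}\Big)\leq C\Big(1+\frac{\|\Delta_l\|_*^2}{N}\Big).
\]
By \eqref{eq:el1} and \eqref{eq:el2}, the conditional mean of $\Delta_{l+1}-\Delta_l$ has norm at most $C(1+\|\Delta_l\|_*)/N$. Hence $\E\|\Delta_k\|_*^2\leq Cm+(C/N)\sum_{l<k}\E\|\Delta_l\|_*^2$, and Gronwall's lemma gives $\E\|\Delta_k\|_*^2\leq Cm$. By the chain rule, the $\chi^2$ bound and \eqref{eq:el2}, the relative entropy is at most $C\sum_{l<m}\E\|\Delta_l\|_*^2/N^2\leq C\delta^2$.
\end{proof}

\begin{lemma}\label{L:three}
The following processes on $[0,m]$ have equivalent laws, within Hellinger distance $C\delta$ of each other:
\begin{enumerate}
\item[(a)] $I^z$;
\item[(b)] $\mathsf b^z(s)+(s/m)\eta$, where $\eta\sim\mathcal N(0,m\Sigma(z))$ is independent of $\beta$;
\item[(c)] the solution of \eqref{eq:F} along $\phi$, started from $0$.
\end{enumerate}
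\end{lemma}
\begin{proof}
All three laws are Gaussian, so it suffices to bound relative entropies. Use coordinates on $V$ in which $\Sigma(z)=I$. By \eqref{eq:el1} and \eqref{eq:el2}, $\Sigma(\phi(s))=I+O(\delta)$ and $Dh(\phi(s))=O(1/N)$. By Girsanov's theorem, the entropy of (a) relative to (c) is at most $CN^{-2}\int_0^m\E|I^z(s)|^2\dd s\leq C\delta^2$.

Let $S(s)=\int_0^s\Sigma(\phi)$. Write $I^z(s)=I^0(s)+S(s)S(m)^{-1}I^z(m)$, where the bridge $I^0$ is independent of $I^z(m)$. Then (b) equals
\[
I^0(s)+S(s)S(m)^{-1}\eta+\Big(\frac smI-S(s)S(m)^{-1}\Big)(\eta-I^z(m)).
\]
The last term vanishes at both ends and is independent of $I^0$. Its squared Cameron--Martin norm is at most $C\delta^2|\eta-I^z(m)|^2/m$, which has mean $O(\delta^2)$. The entropy of $\eta$ relative to $I^z(m)$ is also $O(\delta^2)$. By the chain rule and convexity, so is the entropy of (b) relative to (a).
\end{proof}

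\begin{proof}[Proof of Proposition \ref{P:cell}]
Write $p_s$, $h_s$ and $\sigma_s$ for $p$, $h$ and $\sigma$ evaluated at $\phi(s\wedge2m)$. We write $\approx$ between two processes that differ by at most $C\log m$, uniformly in $s\leq2m$ or in $k\leq m$, outside an event of probability $Cm^{-2}$.

\medskip\noindent
\textbf{A Poisson model:} Let $\mathcal C_i$ be independent compound Poisson processes with rate $1$ and jumps distributed as $\hx_i$. Put
\[
(Y(s),Y_0(s))=\sum_i\mathcal C_i\Big(\int_0^sp_{t,i}\dd t\Big).
\]
Then $Y_0$ is a Poisson process of rate $1$, with points $T_1<T_2<\cdots$. Given these points, the colours of the jumps are independent, with laws $p_{T_l}$. The entropy of the first $m$ jumps, relative to the independent increments of Lemma \ref{L:indep}, is at most $C\sum_{l\leq m}\E(T_l-l+1)^2/N^2\leq C\delta^2$. So the law of $(U(k)-u)_{k\leq m}$ is within Hellinger distance $C\delta$ of the law of $(Y(T_k))_{k\leq m}$. It is also absolutely continuous with respect to it, since every colour has positive probability in the Poisson model.

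\medskip\noindent
\textbf{First coupling:} Apply Theorem \ref{T:Zaitsev} to each $\mathcal C_i$ on $[0,2m]$, noting that oscillations between integer times have exponential tails. This gives
\[
Y(s)\approx\int_0^sh_t\dd t+Z(s),\qquad Y_0(s)\approx s+B_0(s),
\]
where $(Z,B_0)$ is centred Gaussian, with independent increments and covariance rate $\sum_ip_{s,i}\E[\hx_i\hx_i']$. In particular, $B_0$ is a standard Brownian motion. The process $Z-\int h_t\dd B_0$ has covariance rate $\sigma_s\sigma_s'$ and is uncorrelated with $B_0$. So it equals $\int\sigma_t\dd B$, for a standard Brownian motion $B$ independent of $B_0$. Since $h_t$ has total variation $O(1)$, integration by parts gives $Y(s)-\int_0^sh_t\dd Y_0\approx\int_0^s\sigma_t\dd B$.

Let $\rho_k$ be the first time at which $s+B_0(s)$ reaches $k$. Outside an event of probability $Cm^{-2}$, we have $T_m,\rho_m\leq2m$ and $|T_k-k|+|\rho_k-k|\leq C\sqrt{m\log m}$ for $k\leq m$. Outside such an event, the increments of $B_0$ and of $\int\sigma_t\dd B$ over any $[s_1,s_2]\subseteq[0,2m]$ are also at most $(s_2-s_1)/2+C\log m$. Since $T_k+B_0(T_k)\approx k=\rho_k+B_0(\rho_k)$, we get $T_k\approx\rho_k$. Hence
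\begin{equation}\label{eq:first}
Y(T_k)-\sum_{l\leq k}h_{T_l}\approx\int_0^{\rho_k}\sigma_t\dd B\approx\sum_{l\leq k}\sigma_l\big(B(\rho_l)-B(\rho_{l-1})\big).
\end{equation}
For the last step, note that given $B_0$ the difference is a Wiener integral, over a time at most $2m$, with integrand $O(\sqrt{m\log m}/N)$.

\medskip\noindent
\textbf{Second coupling:} The sequence $(\rho_k-k,B(\rho_k))$ is a centred random walk with identity covariance and a finite exponential moment. By Theorem \ref{T:Zaitsev}, it is $\approx(\tilde B_0(k),\tilde B(k))$, for independent standard Brownian motions $\tilde B_0$ and $\tilde B$. Summation by parts shows that the right side of \eqref{eq:first} is $\approx\int_0^k\sigma_t\dd\tilde B$. Since $\dot h_t=O(1/N)$ and $\ddot h_t=O(1/N^2)$, Taylor's formula gives $\sum_{l\leq k}h_{T_l}\approx\phi(k)-z+\int_0^k\dot h_t\tilde B_0(t)\dd t$. Therefore
\begin{equation}\label{eq:second}
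Y(T_k)-(\phi(k)-z)\approx\tilde I(k),\qquad\tilde I(s)=\int_0^s\sigma_t\dd\tilde B+\int_0^s\dot h_t\tilde B_0(t)\dd t .
\end{equation}
By \eqref{eq:el2}, $|\dot h_t|_{\Sigma(z)}\leq C/N$. So $\tilde I$ is a copy of $I^z$ plus an independent Cameron--Martin shift of mean squared norm $O(\delta^2)$. By Lemma \ref{L:three}, its law is equivalent to that of process (b), and is within Hellinger distance $C\delta$ of it.

\medskip\noindent
\textbf{Back to the urn:} Apply two Markov kernels to the path $(U(k)-u)_{k\leq m}$. The first is the conditional law of $\tilde I$ given $(Y(T_k))_{k\leq m}$. The second is the conditional law of $(\eta,\beta)$ given process (b). Kernels preserve absolute continuity and do not increase $d_H$, so the output has the stated law. The second kernel almost surely returns a pair whose process (b) is its input. Thus \eqref{eq:cell} follows from \eqref{eq:second} and the inequality $P(B)\leq2\tilde P(B)+2d_H^2(P,\tilde P)$.
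\end{proof}

\section{Proofs of Theorems \ref{T:tail}, \ref{T:FIC} and \ref{T:GIC}}\label{S:proofs}
\subsection{Proof of Theorem \ref{T:FIC}}\label{S:FIC}
Put $L=\lceil11/\alpha\rceil$, $n_j=j^L$, $m_j=n_{j+1}-n_j$ and $\kappa=2\max(\kappa_0,\lambda_1,1/\lambda_1)$. Call $z$ \emph{regular at stage $j$} if $j\geq j_0$ and
\[
\kappa^{-1}j^L\leq a\cdot z\leq\kappa j^L,\qquad z_k\leq\kappa z_i\ \text{ for }k\preceq i,\qquad\min_iz_i\geq j^{10}.
\]
For such $z$ and $m=m_j$, we have
\begin{equation}\label{eq:reg}
\delta\asymp1/j,\qquad m_j\min_ip_i(z)\geq cj^9,\qquad m_j\Sigma(z)\geq cj^9I .
\end{equation}
We choose the constant $j_0$ so large that Section \ref{S:cell} applies whenever $z$ is regular and $|u-z|\leq C_1\log j^L$. By Lemmas \ref{L:orbit} and \ref{L:W}(ii), almost surely on $\cE$, the point $y(n_j)$ and all points within $O(\log j)$ of $U(n_j)$ are regular for large $j$.

\medskip\noindent
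\textbf{Step 1: A Markov chain with Gaussian steps.} Let $\nu$ be the law of the following chain $z_j\in\mathbb A_{n_j}$, started from $z_0=U(0)$. If $z_j$ is regular, then $z_{j+1}\sim\mathcal N(\phi_{m_j}(z_j),m_j\Sigma(z_j))$. Otherwise, $z_{j+1}$ is a standard Gaussian vector of $\mathbb A_{n_{j+1}}$. Let $q_j$ be the transition densities, and let $\mathbb B$ be the law of independent Brownian motions $\beta_j$ on $[0,m_j]$.

We now construct a sequence $(z_{j+1},\beta_j)$ alongside the urn. Call stage $j$ \emph{active} if $z_j$ is regular and $|U(n_j)-z_j|\leq C_1\log j^L$. At an active stage, apply Proposition \ref{P:cell} to the next $m_j$ steps to obtain $(\eta_j,\beta_j)$, and put
\[
z_{j+1}=\phi_{m_j}(z_j)+\eta_j+(U(n_j)-z_j).
\]
At any other stage, let $\beta_j$ be an independent Brownian motion. Let $z_{j+1}$ be the projection of $U(n_{j+1})$ onto $\mathbb A_{n_{j+1}}$, plus an independent standard Gaussian vector of $V$.

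In both cases, the conditional probability that the urn is not empty and $|U(n_{j+1})-z_{j+1}|>C_1\log(j+1)^L$ is $O(j^{-2})$. By the Borel--Cantelli lemma, almost surely on $\cE$, all large stages are active and satisfy \eqref{eq:cell}.

The conditional law of $(z_{j+1},\beta_j)$ given the past is always absolutely continuous with respect to its conditional law under $\nu\otimes\mathbb B$. At an active stage, the Hellinger distance between them is at most $C/j+Cj^{-9/2}\log j$, by Proposition \ref{P:cell}, \eqref{eq:gaussH} and \eqref{eq:reg}. Let $\mathsf P=\Pb(\cE,(z_j)\in\cdot)$. Lemma \ref{L:KLS} gives absolute continuity with respect to $\nu\otimes\mathbb B$ on $\cE$, and hence
\begin{equation}\label{eq:ac}
\mathsf P\ll\nu,\qquad\Pb\big(\cE,((z_j),(\beta_j))\in\cdot\big)\ll\mathsf P\otimes\mathbb B .
\end{equation}
By Lemma \ref{L:W}(i), $W=\lim\omega(z_j,n_j)$. From now on, we regard $W$ as this function of $(z_j)$, defined on the set $\mathcal D$ where the limit exists in $\mathcal W$. Both $\mathcal D$ and $W$ depend only on the tail of the sequence.

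\medskip\noindent
\textbf{Step 2: A linear model.} Fix a value $w$ of $W$, with orbit $y$. Write $y_j=y(n_j)$, and choose $J=J(w)$ such that $n_J>n_\circ$ and $y_j$ is regular for $j\geq J$. For $j\geq J$, put $\Psi_{j,s}=\Psi(n_j+s)\Psi(n_j)^{-1}$ and
\[
g_j=z_j-y_j,\qquad\zeta_j=(m_j\Sigma(y_j))^{-1/2}\big(g_{j+1}-\Psi_{j,m_j}g_j\big).
\]
Interpolate between the points $n_j$ by
\begin{equation}\label{eq:interp}
G^*(n_j+s)=\Psi_{j,s}g_j+\frac s{m_j}\big(g_{j+1}-\Psi_{j,m_j}g_j\big)+\mathsf b^{y_j}(s),\qquad0\leq s\leq m_j,
\end{equation}
where $\mathsf b^{y_j}$ is built from $\beta_j$.

In the \emph{linear model}, $z_1,\dots,z_{J-1}$ and the $\zeta_j$ are standard Gaussian vectors, $g_J$ has the law of $F(n_J)$, and all these are independent. Let $q_j^w$ be the transition densities of $(z_j)$ in this model. The sequence $\Psi(n_j)^{-1}g_j$ has independent increments. By Lemma \ref{L:three}, their covariances are within a constant factor of those of the increments of $M(n_j)$. So the space $\mathcal L$ is the same for both sequences.

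Let $\Gamma_w$ be the law of $(z_j)$ in the pinned version of the linear model. By \eqref{eq:var},
\begin{equation}\label{eq:comp}
K_j:=\Cov_{\Gamma_w}(g_j)\asymp K(n_j),\qquad\Cov_{\Gamma_w}(\zeta_j)\leq I .
\end{equation}
Under the linear model and $\mathbb B$, the process $G^*$ is built from independent pieces of type (b) in Lemma \ref{L:three}. The process $F$ is built in the same way from pieces of type (c). Since $\sum j^{-2}<\infty$, Kakutani's theorem shows that their laws on $[n_J,\infty)$ are equivalent. By Lemma \ref{L:cond},
\begin{equation}\label{eq:equiv}
\text{under }\Gamma_w\otimes\mathbb B,\text{ the law of }(G^*(n))_{n\geq n_J}\text{ is equivalent to that of the pinned process.}
\end{equation}

\medskip\noindent
\textbf{Step 3: Conditioning on $W$.} We claim that
\begin{equation}\label{eq:gibbs}
\mathsf P(\,\cdot\mid W=w)\ll\Gamma_w\qquad\text{for almost every }w .
\end{equation}
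For $b\geq1$ and $T>J$, let $\cG_b^T$ be the set of sequences such that
\[
|z_j|\leq b\ \ (1\leq j<J),\qquad|g_{j,i}|\leq bj^{1/4}\sqrt{y_{j,i}}\ \ (J\leq j\leq T,\ 1\leq i\leq d),\qquad|\zeta_j|\leq bj\ \ (J\leq j<T).
\]
Let $\cG_b=\bigcap_T\cG_b^T$. If the bound on $g_j$ holds and $j$ is large in terms of $b$ and $w$, then $z_j$ is regular and $z_{j,i}/y_{j,i}=1+O(bj^{-19/4})$. The second derivatives of $h$ are $O(j^{-2L})$ in the relevant region, so
\begin{equation}\label{eq:flow}
\max_{s\leq m_j}\big|\phi_s(z_j)-y(n_j+s)-\Psi_{j,s}g_j\big|\leq C|g_j|^2m_jj^{-2L}\leq Cb^2j^{-1/2}.
\end{equation}
Given $z_j$, the vector $\zeta_j$ is standard Gaussian under $q_j^w$. Under $q_j$, it is Gaussian with mean $O(b^2j^{-5})$ and covariance $I+O(bj^{-19/4})$, by \eqref{eq:Sigma}, \eqref{eq:reg} and \eqref{eq:flow}. Hence, on $\cG_b^T$ and for large $j<T$,
\begin{equation}\label{eq:pot}
\Big|\log\frac{q_j(z_j,z_{j+1})}{q_j^w(z_j,z_{j+1})}\Big|\leq C_bj^{-2}.
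\end{equation}
For each of the finitely many other $j$, both densities are bounded above and below on bounded sets. So on $\cG_b^T$, the sum over $j<T$ of the left side of \eqref{eq:pot} is at most a finite number $\Delta(b,w)$, which does not depend on $T$.

Let $E_T=|g_T|_{K_T}$. With $w=W$, we have
\begin{equation}\label{eq:tight}
\lim_{b\to\infty}\mathsf P(\cG_b^c)=0,\qquad\lim_{b\to\infty}\limsup_{T\to\infty}\mathsf P(E_T>b)=0 .
\end{equation}
Indeed, the bounds on $g_j$ follow from Lemma \ref{L:W}(ii). The normalized steps of the chain $\nu$ are standard Gaussian, so they are $O(\log j)$ almost surely, also under $\mathsf P$. The comparison of means and covariances above then gives $\zeta_j=O(\log j)$. The second limit follows from Lemma \ref{L:W}(iii), Lemma \ref{L:K}(iii) and \eqref{eq:comp}.

We need two facts about $\Gamma_w$ conditioned on a value of $z_T$ with $E_T\leq b$. Under this conditioning, the variance of any linear functional does not increase, and its mean moves by at most $b$ standard deviations. By \eqref{eq:comp} and Lemma \ref{L:K}(i), the standard deviation of $g_{j,i}$ is at most $C_wj^{1/8}\sqrt{y_{j,i}}$. A union bound therefore gives a $b_1=b_1(b,w)\geq b$ such that
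\begin{equation}\label{eq:half}
\Gamma_w(\cG_{b_1}^T\mid z_T)\geq1/2\qquad\text{whenever }E_T\leq b .
\end{equation}
Next, $\Gamma_w$ has a trivial tail $\sigma$-field by Lemma \ref{L:pin}. So for fixed $j$, the covariance of $\E_{\Gamma_w}[z_j\mid z_T]$ tends to $0$. The finite-dimensional laws of $\Gamma_w$ are non-degenerate. Hence, for every event $B$ that depends on finitely many $z_j$,
\begin{equation}\label{eq:mix}
\sup_{z_T:\,E_T\leq b}\big|\Gamma_w(B\mid z_T)-\Gamma_w(B)\big|\to0\qquad\text{as }T\to\infty .
\end{equation}

Now condition $\nu$ on $(z_j)_{j\geq T}$. This fixes $\mathcal D$, $w=W$ and $E_T$. By the Markov property, the conditional density of $(z_1,\dots,z_{T-1})$ is proportional to $\prod_{j<T}q_j$. Under $\Gamma_w$ given $z_T$, it is proportional to $\prod_{j<T}q_j^w$. Let $B$ be a set of pairs $(w,(z_j))$ that depends on $w$ and on finitely many $z_j$. For large $T$, on $\mathcal D\cap\{E_T\leq b\}$,
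\begin{equation}\label{eq:DLR}
\nu\big(B\cap\cG_b\mid(z_j)_{j\geq T}\big)\leq\frac{\int_{B\cap\cG_{b_1}^T}\prod_{j<T}q_j}{\int_{\cG_{b_1}^T}\prod_{j<T}q_j}\leq\e^{2\Delta(b_1,w)}\,\frac{\Gamma_w(B\mid z_T)}{\Gamma_w(\cG_{b_1}^T\mid z_T)} .
\end{equation}
Given $\eps>0$, choose $b$ so that both probabilities in \eqref{eq:tight}, and also $\mathsf P(\mathrm d\mathsf P/\mathrm d\nu>b)$, are below $\eps$. Then choose $D$ so that $\mathsf P(\Delta(b_1,W)>D)<\eps$. Integrate \eqref{eq:DLR} and let $T\to\infty$. By \eqref{eq:half}, \eqref{eq:mix} and dominated convergence,
\[
\mathsf P(B)\leq2b\e^{2D}\int_{\mathcal D}\Gamma_W(B)\dd\nu+4\eps .
\]
The constants do not depend on $B$, so this extends to all measurable sets of pairs by approximation. If the integral vanishes, then $\mathsf P(B)\leq4\eps$ for every $\eps$. This proves \eqref{eq:gibbs}.

\medskip\noindent
\textbf{Step 4: Conclusion.} Define $G^*$ by \eqref{eq:interp}, with $w=W$ and the sequence constructed in Step 1. We compare it with \eqref{eq:cell}. On $\cG_b$, we have $\|g_j\|_*\leq Cbj^{1/4+L/2}$. By \eqref{eq:el1}, \eqref{eq:el2} and Gronwall's lemma,
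\[
\max_{s\leq m_j}\|\sigma(\phi_s(z_j))-\sigma(y(n_j+s))\|\leq Cbj^{1/4-L/2}
\]
for large $j$. So under $\mathsf P\otimes\mathbb B$, given $(z_j)$, the difference $I^{z_j}-I^{y_j}$ is a Wiener integral with variance at most $Cb^2j^{-1/2}$. Hence
\begin{equation}\label{eq:bridge}
\max_{s\leq m_j}|\mathsf b^{z_j}(s)-\mathsf b^{y_j}(s)|\leq1
\end{equation}
outside an event whose conditional probability is summable in $j$. By \eqref{eq:ac}, this bound holds for all large $j$, almost surely on $\cE$. Also, \eqref{eq:flow} and the definition of $z_{j+1}$ give $\eta_j=g_{j+1}-\Psi_{j,m_j}g_j-(U(n_j)-z_j)+o(1)$. Inserting this, \eqref{eq:flow} and \eqref{eq:bridge} into \eqref{eq:cell}, we obtain
\begin{equation}\label{eq:close}
|U(n)-y(n)-G^*(n)|\leq4C_1\log n\qquad\text{for all large }n,\text{ almost surely on }\cE .
\end{equation}

By \eqref{eq:ac}, \eqref{eq:gibbs} and \eqref{eq:equiv}, the conditional law of $(G^*(n))_{n\geq n_J}$ given $W$ is absolutely continuous with respect to that of the pinned process. The latter has a trivial tail $\sigma$-field, so the two conditional laws agree on tail events. Set both processes to $0$ where they are undefined. Then, given $\cE$, the sequences $(W,G^*(n))_n$ and $(W,G(n))_n$ have the same tail law, where $G$ is a pinned process given $W$. Theorem \ref{T:Goldstein} couples them so that they eventually coincide, and in particular share the same $W$. We glue this coupling to the urn along $(W,G^*)$. The theorem now follows from \eqref{eq:close}.\qed

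\subsection{Proof of Theorem \ref{T:tail}}
\textbf{Proof of (i) and (iii):} Let $u-\tilde u\in\mathbb L$, possibly with $u=\tilde u$, and put $\Pb=(\Pb_u+\Pb_{\tilde u})/2$. The two urns have the same $\hat{\mathbb A}$, and hence the same orbits and pinned processes. So Theorem \ref{T:FIC} holds under $\Pb$. We prove (i) under $\Pb$.

The variable $W$ is tail measurable by \eqref{eq:W}. Suppose that a tail event $B\subseteq\cE$ is not almost surely equal to an event of $\sigma(W)$. Let $f_n(v)$ be the probability of $B$ for the urn started from $v$ at time $n$. Then $f_n(U(n))\to\mathbf 1_B$ almost surely. We can therefore choose $w$ with $0<\Pb(B\mid\cE,W=w)<1$, such that this convergence and Theorem \ref{T:FIC} both hold given $W=w$.

Let $U$ and $\tilde U$ be the urn conditioned on $W=w$ and, respectively, on $B$ and on $\cE\setminus B$. Each is within $O(\log n)$ of a process whose law is absolutely continuous with respect to that of $y+G$. By Lemma \ref{L:pin} and Theorem \ref{T:Goldstein}, we can couple $U$ and $\tilde U$ so that, almost surely,
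\begin{equation}\label{eq:contra}
U(n)-\tilde U(n)=O(\log n),\qquad f_n(U(n))-f_n(\tilde U(n))\to1 .
\end{equation}

Put $v=U(n_j)$ and $\tilde v=\tilde U(n_j)$. Then $v-\tilde v\in\mathbb L$, and $v$ is regular for large $j$. Apply Lemma \ref{L:indep}, with $z=v$, to unconditioned urns started from $v$ and from $\tilde v$. After $m_j$ steps, they are within total variation distance $C/j$ of $v+S$ and $\tilde v+S$, where $S$ is the same sum of independent increments.

Fix two possible replacement vectors $\xi$ and $\tilde\xi$. Each increment of $S$ can be realized so that, with probability $c\min_ip_i(v)$, it is a fair choice between $\xi$ and $\tilde\xi$, as in Mineka \cite{Mi}. Condition on the set of such steps and on the other increments. What remains is a symmetric binomial variable. So by \eqref{eq:reg}, shifting $S$ by $\xi-\tilde\xi$ changes its law by $O(j^{-9/2})$ in total variation. Finitely many such differences generate $\mathbb L$, and $v-\tilde v$ is a sum of $O(\log j)$ of them. By the Markov property,
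\[
|f_{n_j}(v)-f_{n_j}(\tilde v)|=O\big(j^{-1}+j^{-9/2}\log j\big).
\]
This contradicts \eqref{eq:contra}, and proves (i).

By the Markov property, the left side of (iii) is the distance between $\Pb_u(\cE\cap\cdot)$ and $\Pb_{\tilde u}(\cE\cap\cdot)$ on $\sigma(U(k):k\geq n)$. By reverse martingale convergence, it tends to their distance on the tail $\sigma$-field. By (i) under $\Pb$, this is the right side of (iii).

\medskip\noindent
\textbf{Proof of (ii):} We work in the quotient $\R^{d+1}/\cS$, where $w^*=\lim\e^{-\hA t}\hat X(t)$ almost surely and in $L^2$. Condition on the branching process up to time $T$. By the branching property, $\e^{\hA T}w^*$ is a constant plus $\sum_bv_b$. Here $b$ runs over the balls present at time $T$, and the $v_b$ are the independent limits of their families. If $b$ has colour $i$, then $\E v_b=e_i$.

Write $v_b=\e^{-\hA t_b}\tilde v_b$, where $t_b$ is the exponential waiting time until $b$ is drawn and $\tilde v_b$ is independent of $t_b$. Given the $\tilde v_b$, the sum is a smooth function of the $t_b$, with partial derivatives $-\hA v_b$. It is a submersion into a translate of $\hV/\cS$ wherever these vectors span $\hV/\cS$. So the law of $w^*$, restricted to this spanning event, is absolutely continuous on $\hat{\mathbb A}/\cS$.

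Modulo $\cS$, we have $\hx_i=P_i\hx_i$, which lies in the range of $\hA$. Hence the means $\hA e_i$ span $\hV/\cS$, and so do the supports of the $\hA v_b$ for the $d$ colours. On $\cE$, the number of balls of each colour tends to infinity. The conditional probability of the spanning event therefore tends to one on $\cE$ as $T\to\infty$. Thus $w^*$ is absolutely continuous on $\cE$.

Finally, $(s,w)\mapsto\e^{\hA s}w$ is a diffeomorphism from $\R\times\{\ell_0\cdot w=1\}$ onto $\{\ell_0\cdot w>0\}$, within $\hat{\mathbb A}/\cS$. Hence $W=\omega(w^*)$ is absolutely continuous.\qed

\subsection{Proof of Theorem \ref{T:GIC}}
We follow Section \ref{S:FIC}, starting at stage $J=\lceil N^{1/L}\rceil$. We put $n_j=j^L-J^L$ for $j\geq J$, so that $j^L\asymp N+n_j$. Both the chain $\nu$ and the linear model now start from $z_J=U(0)$, so $g_J=v:=U(0)-y(0)$. The series that were convergent above become tails of convergent series, and we check that their constants are uniform in $N$. Constants may depend on $\mu$, and ``w.h.p.'' means with probability tending to one.

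\medskip\noindent
\textbf{The orbit:} We now have $\E X_i(t)\leq CN\bar x_i(t)$. So $\sup_t\e^{-(\gamma_i/2+\eps)t}|\cM_i(t)|=O_p(\sqrt N)$, and $w^*=N\hat\mu+O_p(\sqrt N)$. Hence, w.h.p., $w^*$ is admissible, and then $\cE$ holds by \eqref{eq:shadow}. The representative in the theorem is
\[
w=N\hat\mu+\pi(\e^{-\hA\theta}w^*-N\hat\mu),\qquad\theta=\lambda_0^{-1}\log\frac{\ell_0\cdot w^*}{\ell_0\cdot N\hat\mu}=O_p(N^{-1/2}).
\]
Thus $w-N\hat\mu$, and $\e^{\hA\theta}w-w^*\in\cS$, are both $O_p(\sqrt N)$. We take for $t_\circ$ the zero of $x_0$ near $0$. Since $w/N\to\hat\mu$, w.h.p.\ we have $x_i(t)\asymp N\bar x_i(t)$ and $a\cdot x(t)\asymp N+x_0(t)$ for all $t\geq t_\circ$, with fixed constants.

Shift time by $\theta$, as in the proof of Lemma \ref{L:W}(ii). By \eqref{eq:shadow}, coordinate $l$ of $\e^{\hA t}Y(t)$ is at most $O_p(\sqrt N)\e^{(\gamma_l/2+\eps)t}$, uniformly in $t$. Taking $l=0$ gives $|\tau_n-t(n)|\leq O_p(N^{-1/2})\e^{-(\lambda_1/2-\eps)t(n)}$. Therefore
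\begin{equation}\label{eq:GICclose}
|U_i(n)-y_i(n)|\leq O_p(1)\sqrt{y_i(n)}\,\e^{3\eps t(n)}\qquad\text{uniformly in }n\geq0 .
\end{equation}
In particular, $v=O_p(\sqrt N)$. Choose $\kappa$ large in terms of $\mu$. Then, w.h.p., for all $j\geq J$, the point $y_j$ and all points within $C_1\log j^L$ of $U(n_j)$ are regular. In the proof of Lemma \ref{L:W}(iii), the bounds on $Y$ gain a factor $\sqrt N$, and $\hat Q\asymp N\bar Q$. So that statement holds with $\limsup_N$ inserted before $\limsup_n$.

\medskip\noindent
\textbf{The linear model:} Replacing $w$ by $w/N$ divides $K$ by $N$ at each fixed $t$. So Lemma \ref{L:K}(i) and \eqref{eq:comp} bound the standard deviation of $g_{j,i}$ under $\Gamma_w$ by $Cj^{1/8}\sqrt{y_{j,i}}$, uniformly in $N$.

The law $\Gamma_w$ now has a non-zero mean. Let $Q_j$ and $\Pi$ refer to the linear model. By \eqref{eq:G}, $\E g_j=\Psi(n_j)(I-Q_j\Pi)v$. For $J<k\leq j$, this is the covariance of $g_j$ with the variable $v'Q_k^{-1}\Psi(n_k)^{-1}g_k$, whose variance is $v'(Q_k^{-1}-\Pi)v$. Let $k$ be the first index with $n_k\geq N$, so that $Q_k\asymp NI$ and $\Pi\leq(C/N)I$. We obtain the following bounds.
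\begin{itemize}
\item For $j\geq k$, the mean of $g_{j,i}$ is at most $C|v|/\sqrt N$ standard deviations.
\item For $j<k$, we have $|\E g_j|\leq C|v|$ and $y_{j,i}\asymp N$.
\item We have $\sum_j|\E\zeta_j|^2=v'\Pi v\leq C|v|^2/N$.
\item We have $|\E g_T|_{K_T}^2=v'(Q_T^{-1}-\Pi)v\to0$ as $T\to\infty$.
\end{itemize}
Fix $b$, and restrict to those $w$ for which $|w-N\hat\mu|\leq b\sqrt N$, so that $|v|\leq Cb\sqrt N$. By the last bound, \eqref{eq:mix} still holds. The union bound behind \eqref{eq:half} now runs over $j\geq J$ only. So for large $T$, and whenever $E_T\leq b$, it gives $\Gamma_w(\cG_b^T\mid z_T)\geq1-o(1)$ as $N\to\infty$.

\medskip\noindent
\textbf{The coupling:} In Step 1, stage $J$ is active and $\sum_{j\geq J}j^{-2}\to0$. So w.h.p.\ every stage is active and satisfies \eqref{eq:cell}, and the sum of the squared Hellinger distances is $O(1/J)$. By Lemma \ref{L:KLS}, the law of $((z_j),(\beta_j))$ is within $o(1)$ of $\nu\otimes\mathbb B$ in total variation.

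In Step 2, the squared Hellinger distance between the laws of $G^*$ and $F$, before pinning, is $O(1/J)$. We have $\Cov(\Lambda)\geq cNI$ on $\mathcal L$ and $|v|\leq Cb\sqrt N$. So by Lemma \ref{L:cond}, the two laws in \eqref{eq:equiv} are within $o(1)$ of each other.

In Step 3, the bound \eqref{eq:pot} holds for all $j\geq J$ when $N$ is large, so $\Delta(b,w)=O(1/J)$. By \eqref{eq:GICclose} and the uniform form of Lemma \ref{L:W}(iii), the limits \eqref{eq:tight} hold uniformly in large $N$. Taking $b_1=b$ in \eqref{eq:DLR}, we obtain, for all $B$,
\[
\mathsf P(B)\leq(1+o(1))\int\Gamma_W(B)\dd\mathsf P+\eps_b+o(1),
\]
where $\eps_b\to0$ as $b\to\infty$. Hence the total variation distance between $\mathsf P(\,\cdot\mid W)$ and $\Gamma_W$ tends to $0$ in probability.

Together, these three statements show that the conditional law of $G^*$ given $W$ is within $o_p(1)$ of the law of the pinned process started from $v$. A maximal coupling, conditionally on $W$, gives a pinned process $G$ with $G=G^*$ w.h.p. Finally, \eqref{eq:cell}, \eqref{eq:flow} and \eqref{eq:bridge} hold w.h.p.\ for all $j\geq J$. As in Step 4, they give $|U(n)-y(n)-G^*(n)|\leq C\log(N+n)$ for all $n\geq0$.\qed

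\begin{thebibliography}{99}
\bibitem{AK} K.~B. Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.}, 39:1801--1817, 1968.
\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BHZ} Z.~D. Bai, F.~Hu and L.-X. Zhang. Gaussian approximation theorems for urn models and their applications. \emph{Ann. Appl. Probab.}, 12:1149--1173, 2002.
\bibitem{BK} D.~Blackwell and D.~Kendall. The Martin boundary for P\'olya's urn scheme, and an application to stochastic population growth. \emph{J. Appl. Probab.}, 1:284--296, 1964.
\bibitem{Bog} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Bo} K.~Borovkov. Gaussian process approximations for multicolor P\'olya urn models. arXiv:1912.09665, 2019.
\bibitem{CHS} M.~Cs\"org\H{o}, L.~Horv\'ath and J.~Steinebach. Invariance principles for renewal processes. \emph{Ann. Probab.}, 15:1441--1460, 1987.
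\bibitem{De} C.~B.~C. Dean. Functional limit theorems for P\'olya urns with growing initial compositions. arXiv:2206.05138, 2022.
\bibitem{Fr} D.~A. Freedman. Bernard Friedman's urn. \emph{Ann. Math. Statist.}, 36:956--970, 1965.
\bibitem{Ge} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, 1988.
\bibitem{Go} S.~Goldstein. Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete}, 46:193--204, 1979.
\bibitem{J04} S.~Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.}, 110:177--245, 2004.
\bibitem{J06} S.~Janson. Limit theorems for triangular urn schemes. \emph{Probab. Theory Related Fields}, 134:417--452, 2006.
\bibitem{J24} S.~Janson. Almost sure and moment convergence for triangular P\'olya urns. arXiv:2402.01299, 2024.
\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete}, 32:111--131, 1975.
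\bibitem{Ku} T.~G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.}, 6:223--240, 1978.
\bibitem{MR} F.~Merlev\`ede and E.~Rio. Strong approximation for additive functionals of geometrically ergodic Markov chains. \emph{Electron. J. Probab.}, 20, 2015.
\bibitem{Mi} J.~Mineka. A criterion for tail events for sums of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 25:163--170, 1973.
\bibitem{Mu} N.~M\"uller. Central limit theorem analogues for multicolour urn models. arXiv:1604.02964.
\bibitem{Sh} A.~N. Shiryaev. \emph{Probability}. Springer, second edition, 1996.
\bibitem{Th} H.~Thorisson. \emph{Coupling, Stationarity, and Regeneration}. Springer, 2000.
\bibitem{Za} A.~Yu. Zaitsev. Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM Probab. Statist.}, 2:41--108, 1998.
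\bibitem{Z14} L.-X. Zhang. A Gaussian process approximation for two-color randomly reinforced urns. arXiv:1104.3392.
\bibitem{Z16} L.-X. Zhang. Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. \emph{Ann. Appl. Probab.}, 26:3630--3658, 2016.
\bibitem{ZH} L.-X. Zhang and F.~Hu. The Gaussian approximation for multi-color generalized Friedman's urn model. \emph{Sci. China Ser. A}, 52:1305--1326, 2009.
\end{thebibliography}
\end{document}
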